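# Seneta–Heyde norming and pulsating fronts for periodic branching Brownian motion under a first moment assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Song and Yang represented the pulsating fronts of the one-dimensional periodic F-KPP equation by martingale limits, assuming an $L\log L$ condition above the minimal speed and an $L\log^2L$ condition at the minimal speed. We remove both conditions, in every dimension and direction, and allow the offspring law to depend on position. Up to and including the critical parameter, a deterministic norming makes the additive martingale converge to a positive finite limit. The Laplace transform of this limit gives the unique front of the corresponding speed. We also determine the growth of the norming constants. To our knowledge, the critical case is new even for ordinary branching Brownian motion.

## 1. Introduction

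### 1.1 Setting

"Periodic" means $\mathbb Z^d$-periodic, and $\square=[0,1]^d$. Particles move as independent Brownian motions in $\mathbb R^d$. A particle at $x$ is replaced by $n+1$ particles at rate $r_n(x)\ge0$, $n\ge1$. Our only assumption is the following.

**(H)** The $r_n$ are periodic, $q=\sum_n nr_n$ is finite and strictly positive, and both $q$ and $x\mapsto(r_n(x))_n\in\ell^1$ are Hölder continuous.

The model of [RSY1] is the case $d=1$, $r_n(x)=\mathbf g(x)\mathbf P(L=n)$. Let $\mathbb P_x$ be the law of the process started from one particle at $x$, let $(\mathcal F_t)$ be its filtration, and let $X_u(t)$, $u\in\mathcal N_t$, be the positions at time $t$. In the variable $v=1-\mathbf u$, the F-KPP equation is
$$
\partial_tv=\tfrac12\Delta v+\big(q(x)-A(x,v)\big)v,\qquad A(x,v)=\sum_{n\ge1}r_n(x)\sum_{j=1}^n\big(1-(1-v)^j\big).\tag{1}
$$
Solutions take values in $[0,1]$. A solution is *entire* if it is defined for all $t\in\mathbb R$.

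Fix a unit vector $\mathbf e$. A *front* of speed $\nu>0$ is an entire solution that is invariant under the shifts
$$
(t,x)\mapsto(t+k\cdot\mathbf e/\nu,\;x+k),\qquad k\in\mathbb Z^d,\tag{2}
$$
and tends to $1$ and $0$ as $x\cdot\mathbf e-\nu t$ tends to $-\infty$ and $+\infty$ respectively. For $d=1$ and $\mathbf e=\pm1$, these correspond to the pulsating waves of [RSY1].

For $\xi\in\mathbb R^d$ there is a unique pair $(\Gamma(\xi),\phi_\xi)$ such that
$$
\tfrac12\Delta\phi_\xi+q\phi_\xi=\Gamma(\xi)\phi_\xi,\qquad\phi_\xi>0,\qquad\phi_\xi(0)=1,\qquad e^{\xi\cdot x}\phi_\xi(x)\text{ is periodic}.
$$
It is standard that this pair is analytic in $\xi$, that $\Gamma$ is even and strictly convex, and that $\min q\le\Gamma(\xi)-|\xi|^2/2\le\max q$; see [H, A, RSY1].

Put $\gamma(\lambda)=\Gamma(\lambda\mathbf e)$. The ratio $\gamma(\lambda)/\lambda$ decreases strictly from $\infty$ to a value $\nu^*>0$ on an interval $(0,\lambda^*]$, and then increases strictly. For a given $\lambda>0$, write
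$$
\gamma=\gamma(\lambda),\quad\nu=\gamma/\lambda,\quad\mu=\gamma-\lambda\gamma'(\lambda),\quad\sigma^2=\lambda^2\gamma''(\lambda),
$$
$$
\phi=\phi_{\lambda\mathbf e},\quad h=-\partial_\lambda\log\phi,\quad H(t,x)=e^{\gamma t}\phi(x),\quad S(t,x)=\lambda h(x)-\gamma t.
$$
Then $\mu>0$ for $\lambda<\lambda^*$, and $\mu=0$ at $\lambda^*$. The function $h(x)-x\cdot\mathbf e$ is periodic. Both $H$ and $S$ are invariant under (2), and $H\asymp e^{-S}$. The additive and derivative martingales are
$$
W_t=\sum_{u\in\mathcal N_t}H(-t,X_u(t)),\qquad\partial W_t=-\partial_\lambda W_t.
$$

### 1.2 Previous results

- **Periodic media, $d=1$.** Ren, Song and Yang [RSY1] showed that $W_\infty$ is nontrivial for $\lambda<\lambda^*$ exactly when $\mathbf EL\log^+L<\infty$, and that $\partial W_\infty$ is nontrivial at $\lambda^*$ exactly when $\mathbf EL(\log^+L)^2<\infty$. Under these conditions they represented the fronts, and in [RSY2] they proved uniqueness and tail asymptotics. Liang, Ren, Shi and Yang [LRSY] treat finitely many types under the same moment conditions.
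- **Periodic media, any $d$.** Fronts were constructed analytically by Berestycki and Hamel [BH]. Their exact decay and uniqueness are due to Hamel [H] and Hamel and Roques [HR], for reactions of class $C^{1,\alpha}$ near $0$. This is stronger than the logarithmic moment conditions [RSY2, Remark 2]. For the particle system, shape theorems are proved in [AAL, A].
- **Homogeneous media.** Biggins and Kyprianou [BK1] obtained a deterministic norming of $W_t$ for $\lambda<\lambda^*$ without $L\log L$, and posed the critical case in [BK2]. The critical norming $\sqrt t$ is due to Hu and Shi [HS] and Aïdékon and Shi [AS]; see also [BM]. These results assume at least the $L\log^2L$ condition, without which the derivative martingale tends to zero [YR, C]. Fixed points of the smoothing transform are classified without logarithmic moments in [ABM].

### 1.3 New results

Define $a_t>0$ by $\mathbb E_0e^{-a_tW_t}=\frac12$.

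**Theorem 1.** Assume (H). For $0<\lambda\le\lambda^*$ the following hold.

**(a)** For every $x$, $a_tW_t$ converges in $\mathbb P_x$-probability, and in $L^p(\mathbb P_x)$ for all $p\in(0,1)$, to a limit $Z$ with $0<Z<\infty$ a.s.

**(b)** The function $V(t,x)=1-\mathbb E_x\exp(-e^{\gamma t}Z)$ is a front of speed $\nu$. Every front of speed $\nu$ is a time shift of $V$.

**(c)** There is a nondecreasing $\ell:\mathbb R\to(0,\infty)$, with $\ell(z+1)/\ell(z)\to1$ as $z\to\infty$, such that $V\sim\ell(S)H$ uniformly as $S\to\infty$. Moreover,
$$
Z=\lim_{t\to\infty}\sum_{u\in\mathcal N_t}\big(\ell(S)H\big)(-t,X_u(t))\quad\text{a.s.}
$$

The ranges of $\lambda$ and $\nu$ are optimal:

**(d)** There is no front with speed in $(0,\nu^*)$. For $\lambda>\lambda^*$, no deterministic norming makes $W_t$ converge in probability, under every $\mathbb P_x$, to a positive finite limit.

For periodic $f$, let $\bar f$ be its average over $\square$ with weight proportional to $\phi_{\lambda\mathbf e}\phi_{-\lambda\mathbf e}$. Put $K(x,z)=A(x,\min\{1,e^{-z}\})$, and let $\bar K(z)$ be its average in $x$.

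**Theorem 2.** Assume (H).

**(a)** Let $0<\lambda<\lambda^*$. If $\sum\bar r_n\,n\log n<\infty$, then $a_t$ is bounded and $W_t$ converges in $L^1$. Otherwise $W_t\to0$ a.s., and
$$
\log a_t\sim\sum_{n\ge1}n\bar r_n\min\{t,\mu^{-1}\log n\}.
$$

**(b)** Let $\lambda=\lambda^*$. Then $\partial W_t$ converges a.s. If $\sum\bar r_n\,n\log^2n<\infty$, its limit is a positive multiple of $Z$, and
$$
\sqrt t\,W_t\to\sqrt{\frac2{\pi\gamma''(\lambda^*)}}\;\partial W_\infty\quad\text{in probability}.
$$
Otherwise $\partial W_\infty=0$ and $a_t/\sqrt t\to\infty$.

**(c)** Let $\lambda=\lambda^*$. In all cases $\log a_t\sim-\log P_t$, where, for a standard one-dimensional Brownian motion $B$,
$$
P_t=\mathbf E\Big[e^{-\int_0^t\bar K(1+\sigma B_s)ds};\ 1+\sigma B>0\text{ on }[0,t]\Big].
$$

**(d)** Let $\lambda=\lambda^*$, and suppose $\sum_{n>e^z}n\bar r_n\sim K_0z^{-\beta}$ with $K_0>0$. If $\beta=2$, then
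$$
\log a_t\sim\tfrac14\Big(1+\sqrt{1+8K_0/\sigma^2}\Big)\log t.
$$
If $0<\beta<2$, then $\log a_t\sim J\,t^{(2-\beta)/(2+\beta)}$, where
$$
J=\inf\Big\{\int_0^1\Big(\frac{\dot f^2}{2\sigma^2}+\frac{K_0}{|f|^\beta}\Big)ds:\ f\in H^1(0,1),\ f(0)=0\Big\}\in(0,\infty).
$$

Theorem 1 removes the moment conditions and the restriction $d=1$ from [RSY1, Theorem 1.3] and from the uniqueness theorem of [RSY2]. For equation (1), it also removes the $C^{1,\alpha}$ assumption of [HR]. At $\lambda^*$, Theorem 1(a) and Theorem 2(c),(d) appear to be new even for constant rates. The exponents in Theorem 2(d) parallel those of Bouin and Henderson [BoH] for the front delay in a homogeneous equation with a log-singular reaction.

**Method.** By Jensen's inequality, the Laplace transform of $W_t$ is monotone in time. With Harnack's inequality, this forces every subsequential limit of the recentred transforms to behave like $H$ wherever it is small. A multiplicative martingale then shows that the limit is a front.

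Multiplicative martingales are used as in [N, BK1]. Deducing slow variation from a Choquet-type theorem goes back to [DL]. The spine and the function $h$ come from [RSY1], and the first moment argument in Section 6 is in the spirit of [BM].

Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, $0<\lambda\le\lambda^*$.

## 2. Preliminaries

**The equation.** By Dini's theorem, $\sum nr_n$ converges uniformly. Hence $A$ is continuous. It is strictly increasing and concave in $v$, with $A(x,0)=0$ and $A(x,1)=q(x)$. The reaction term in (1) is Hölder in $x$ and Lipschitz in $v$. We use McKean's representation [M] of the solution with continuous initial data:
$$
1-v(t,x)=\mathbb E_x\prod_{u\in\mathcal N_s}\big(1-v(t-s,X_u(s))\big).\tag{3}
$$
We also use the parabolic Harnack inequality and interior estimates for $\partial_tf=\frac12\Delta f+\tilde qf$ with $\tilde q$ bounded. In particular, solutions of (1) form a locally precompact family, and entire solutions are uniformly continuous. An entire solution other than $0$ and $1$ takes values in $(0,1)$.

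Every point is equivalent under (2) to a point with $x\in\square$. Thus slabs $\{z\le S\le z+1\}$ are compact modulo (2), with diameter bounded uniformly in $z$.

**The spine.** Under $Q_x$, let $Y$ be the diffusion started at $x$ with generator
$$
\mathcal G=\tfrac12\Delta+\nabla\log\phi\cdot\nabla=\phi^{-1}\big(\tfrac12\Delta+q-\gamma\big)\phi.
$$
By the Feynman–Kac formula, for each fixed $R>0$ its transition density satisfies
$$
p_R(x,y)\asymp\exp\big(-|y-x+\lambda R\mathbf e|^2/2R\big).\tag{4}
$$
Integration by parts shows that $f\mapsto\bar f$ is the invariant law of $Y$ on the torus. For periodic $f\ge0$, (4) gives $Q_xf(Y_1)\asymp\bar f$. Doeblin's theorem therefore yields
$$
|Q_xf(Y_s)-\bar f|\le Ce^{-cs}\bar f\qquad(s\ge1).\tag{5}
$$

Differentiating $\frac12\Delta\log\phi+\frac12|\nabla\log\phi|^2+q=\gamma$ once and twice in $\lambda$ gives
$$
\mathcal Gh=-\gamma',\qquad\mathcal G(\partial_\lambda^2\log\phi)+|\nabla h|^2=\gamma''.
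$$
The function $\partial_\lambda^2\log\phi$ is periodic, so $\gamma''=\overline{|\nabla h|^2}>0$.

Fix a reference time $t$, equal to $0$ unless specified. Put $S_s=S(t-s,Y_s)$ and $\tau_z=\inf\{s:S_s=z\}$. The first identity gives
$$
S_s=S_0+\mu s+N_s,\qquad d\langle N\rangle_s=\lambda^2|\nabla h(Y_s)|^2ds\le C\,ds,
$$
where $N$ is a continuous martingale. By the second identity, $\langle N\rangle_s-\sigma^2s$ is a bounded process plus a continuous martingale with bracket at most $Cs$. Hence, for each $\varepsilon>0$ and uniformly in $x$,
$$
Q_x\big(|\langle N\rangle_T-\sigma^2T|>\varepsilon T\big)\le Ce^{-cT}.\tag{6}
$$
By the Dambis–Dubins–Schwarz theorem, $N_s=\sigma B_{\langle N\rangle_s/\sigma^2}$ for a Brownian motion $B$. In particular, $\tau_z<\infty$ a.s. for $z\ge S_0$.

Finally, if $v$ solves (1), then $w=v/H$ solves
$$
\partial_tw=\mathcal Gw-A(x,v)w,\qquad0\le w\le Ce^S.\tag{7}
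$$

## 3. A characterization of fronts

The following representation is due to Pinchover [P]. We recall the proof. Write $H_\xi(t,x)=e^{\Gamma(\xi)t}\phi_\xi(x)$.

**Lemma 3.** Every nonnegative entire solution of $\partial_tf=\frac12\Delta f+qf$ equals $\int H_\xi\,m(d\xi)$ for a finite measure $m$ on $\mathbb R^d$.

*Proof.* Choose $\varepsilon_j>0$ with $\sum_{j\ge1}\varepsilon_jf(j,0)\le1$. The nonnegative entire solutions satisfying this inequality form a convex set. By Harnack's inequality and Fatou's lemma, it is compact for local uniform convergence.

Let $g\ne0$ be an extreme point. Then every nonnegative solution dominated by a multiple of $g$ is proportional to $g$. Harnack's inequality gives $g(t-s,x+k)\le C_{s,k}\,g(t,x)$ for $s>0$ and $k\in\mathbb Z^d$. So all these translates are proportional to $g$, and $g=e^{at-\xi\cdot x}\psi(x)$ with $\psi$ periodic and positive. Uniqueness of the eigenpair gives $g=g(0,0)H_\xi$. Choquet's theorem finishes the proof. ∎

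Fix $k_0\in\mathbb Z^d$ with $k_0\cdot\mathbf e>0$, and put $\varrho=e^{\lambda k_0\cdot\mathbf e}>1$. We consider two conditions on a solution $v$:

- **(M1)** $v(t+k\cdot\mathbf e/\nu,x+k)\le v(t,x)$ for all $k\in\mathbb Z^d$ with $k\cdot\mathbf e>0$.
- **(M2)** $v(t,x-jk_0)\le C_0\varrho^jv(t,x)$ for all integers $j\ge0$.

**Lemma 4.** Let $v_i$ be positive solutions of (1) on $(-T_i,\infty)\times\mathbb R^d$, where $T_i=\infty$ is allowed. Suppose $t_i+T_i\to\infty$ and $v_i(t_i,x_i)\to0$.

(i) If all $v_i$ satisfy (M1) with some number $\nu>0$, then $\nu\ge\nu^*$.

(ii) If all $v_i$ satisfy (M1) with $\nu=\gamma/\lambda$, and (M2) with a common $C_0$, then $w_i=v_i/H$ satisfies
$$
w_i(t_i+s,x_i+y)/w_i(t_i,x_i)\to1\quad\text{locally uniformly in }(s,y).
$$

*Proof.* It suffices to argue along subsequences. Write $x_i=k_i+y_i$ with $k_i\in\mathbb Z^d$ and $y_i\in\square$, and assume $y_i\to y_\infty$. Set
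$$
f_i(s,x)=v_i(t_i+s,k_i+x)/v_i(t_i,x_i).
$$
By (M1), $f_i(jk_0\cdot\mathbf e/\nu,y_i+jk_0)\le1$ for all $j\ge0$. These points have arbitrarily large times, so Harnack's inequality bounds the $f_i$ on every compact set. Therefore $v_i(t_i+\cdot,k_i+\cdot)\to0$ locally uniformly, and the term $A$ vanishes in the limit. A subsequence of $f_i$ converges locally uniformly to a solution $f=\int H_\xi\,m(d\xi)$ of the linear equation, with $f(0,y_\infty)=1$.

Condition (M1) passes to $f$. For $k\cdot\mathbf e>0$ it gives
$$
\int\exp\big(j\,(\Gamma(\xi)\mathbf e/\nu-\xi)\cdot k\big)\,m(d\xi)\le f(0,0)\qquad(j\ge0).
$$
So for $m$-a.e. $\xi$, we have $(\xi-\Gamma(\xi)\mathbf e/\nu)\cdot k\ge0$ for all such $k$. Lattice directions are dense, so $\xi-\Gamma(\xi)\mathbf e/\nu$ is a nonnegative multiple of $\mathbf e$. Thus $\xi=\eta\mathbf e$ with $\eta\ge\gamma(\eta)/\nu>0$. This proves (i).

In case (ii), the inequality $\gamma(\eta)/\eta\le\gamma(\lambda)/\lambda$ forces $\eta\ge\lambda$. On the other hand, (M2) gives $\int e^{j(\eta-\lambda)k_0\cdot\mathbf e}\,dm\le C_0f(0,0)$ for all $j$, so $\eta\le\lambda$. Hence $f$ is a positive multiple of $H$, which is the assertion. ∎

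**Proposition 5.** Let $v$ be a front of speed $\nu$. Put $w=v/H$ and $\ell(z)=\max_{\{S=z\}}w$. Then $\ell$ is nondecreasing, $v$ satisfies (M1) and (M2), $\ell(z+1)/\ell(z)\to1$, and $w\sim\ell(S)$ uniformly as $S\to\infty$. Any two fronts of speed $\nu$ differ by a time shift.

*Proof.* Let $S(t,x)=z<z'$. By (7), $w(t-s,Y_s)$ stopped at $\tau_{z'}$ is a bounded submartingale. Hence $w(t,x)\le\ell(z')$, and $\ell$ is nondecreasing.

By invariance under (2), any value of $v$ is taken again at arbitrarily later times. Harnack's inequality therefore compares the values of $v$ at any two points within bounded distance. Consequently
$$
c\,\ell(S)\le w\le\ell(S).\tag{8}
$$
Since $S(t,x-jk_0)\le S(t,x)$, we get $w(t,x-jk_0)\le Cw(t,x)$, which is (M2). Condition (M1) holds with equality. Lemma 4(ii) and the bounded diameter of slabs modulo (2) give the two asymptotic statements.

For uniqueness, we first claim that two fronts with $v_1\le v_2$ on $\{S=z\}$ satisfy $v_1\le v_2$ on $\{S\le z\}$. The ratio $v_1/v_2$ is invariant under (2) and tends to $1$ as $S\to-\infty$. If its supremum $\rho$ over $\{S\le z\}$ exceeded $1$, it would be attained at a point with $S<z$. There $\rho v_2-v_1$ has a local minimum equal to zero, so
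$$
0\ge(\partial_t-\tfrac12\Delta)(\rho v_2-v_1)=v_1\big(A(x,v_1)-A(x,v_2)\big)>0.
$$
This contradiction proves the claim.

Now let $v_1,v_2$ be any two fronts of speed $\nu$. Choose $z_i\to\infty$ with $\ell_1(z_i)/\ell_2(z_i)\to\theta\in[0,\infty]$. If $e^{\gamma s}>\theta$, the asymptotics give $v_1\le v_2(\cdot+s,\cdot)$ on $\{S=z_i\}$ for large $i$. By the claim, this holds everywhere. If $e^{\gamma s}<\theta$, the reverse inequality holds everywhere.

Since $0<v_1<1$, letting $s\to\mp\infty$ excludes $\theta=0$ and $\theta=\infty$. Letting $e^{\gamma s}\to\theta$ from both sides gives $v_1=v_2(\cdot+\gamma^{-1}\log\theta,\cdot)$. ∎

For any entire solution $v$ with values in $(0,1)$, formula (3) shows that
$$
M_t=\prod_{u\in\mathcal N_t}\big(1-v(-t,X_u(t))\big)
$$
is a bounded martingale. Write its limit as $e^{-Z_v}$, with $Z_v\in[0,\infty]$.

**Lemma 6.** Almost surely on $\{Z_v<\infty\}$,
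$$
\max_uv(-t,X_u(t))\to0\qquad\text{and}\qquad\sum_uv(-t,X_u(t))\to Z_v.
$$

*Proof.* Suppose that at a stopping time some particle has $v(-t,X_u(t))\ge\varepsilon$. The function $v$ is uniformly continuous, and $\sum r_n$ is bounded below. So with conditional probability at least some $p_\varepsilon>0$, this particle branches within one unit of time, before its value falls below $\varepsilon/2$. At that moment $M$ is multiplied by a factor at most $1-\varepsilon/2$.

Apply this at the successive times, taken at least one unit apart, at which the maximum exceeds $\varepsilon$. If there are infinitely many, the conditional Borel–Cantelli lemma gives infinitely many such jumps. This is impossible when $M$ has a positive limit. The first assertion follows, and the second follows by taking logarithms. ∎

**Proposition 7.** Let $v$ be an entire solution with values in $(0,1)$ satisfying (M1) and (M2). Then $v$ is a front of speed $\nu$, and $0<Z_v<\infty$ a.s. For all $s\in\mathbb R$ and $k\in\mathbb Z^d$,
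$$
Z_{v(\cdot+s,\cdot+k)}=e^{\gamma s-\lambda k\cdot\mathbf e}Z_v,\qquad1-v(s,x+k)=\mathbb E_x\exp\big(-e^{\gamma s-\lambda k\cdot\mathbf e}Z_v\big).\tag{9}
$$

*Proof.* Let $\tilde v=v(\cdot+s,\cdot+k)$, which is also an entire solution. By Lemma 4(ii), $\tilde v/v\to e^{\gamma s-\lambda k\cdot\mathbf e}$ uniformly as $\min(v,\tilde v)\to0$. Lemma 6 gives the first identity in (9) whenever $Z_v$ or $Z_{\tilde v}$ is finite. It is trivial when both are infinite. Taking expectations of $e^{-Z_{\tilde v}}$ gives the second identity.

By (9), $v$ is invariant under (2) and nondecreasing in time. Its locally uniform limits $v_\pm$ as $t\to\pm\infty$ are thus periodic stationary solutions. Integrating (1) over $\square$ gives $\int_\square(q-A(x,v_\pm))v_\pm\,dx=0$. The integrand is positive wherever $0<v_\pm<1$, so each of $v_\pm$ is identically $0$ or identically $1$.

Since $0<v<1$, we have $v_-=0$ and $v_+=1$. The convergence is uniform on $\square$, so $v$ is a front. Formula (9) then gives $0<Z_v<\infty$. ∎

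## 4. Proof of Theorem 1

Let $\Psi(T,\theta,x)=1-\mathbb E_xe^{-\theta W_T}$. This function is increasing and concave in $\theta$, and is at most $\theta\phi(x)$. By Jensen's inequality it is nonincreasing in $T$, so $a_T$ is nondecreasing. Periodicity gives
$$
\Psi(T,\theta,x+k)=\Psi(T,\theta e^{-\lambda k\cdot\mathbf e},x).\tag{10}
$$
By (3), the function
$$
v_{T,\theta}(t,x)=\Psi(T+t,\theta e^{\gamma t},x),\qquad t\ge-T,
$$
solves (1) with initial value $1-e^{-\theta H(-T,x)}$. The branching property gives, for $0\le t\le T$,
$$
\mathbb E_x[e^{-\theta W_T}\mid\mathcal F_t]=\prod_{u\in\mathcal N_t}\big(1-v_{T,\theta}(-t,X_u(t))\big).\tag{11}
$$
If $s=k\cdot\mathbf e/\nu>0$, then (10) gives
$$
v_{T,\theta}(t+s,x+k)=\Psi(T+t+s,\theta e^{\gamma t},x)\le v_{T,\theta}(t,x).
$$
So (M1) holds. By (10) and concavity in $\theta$, (M2) holds with $C_0=1$.

**Parts (b) and (c).** Every subsequential limit of $v_{T,a_T}$ as $T\to\infty$ is an entire solution that equals $\frac12$ at the origin and satisfies (M1) and (M2). By Proposition 7 it is a front. Fronts are strictly increasing in time by (9), so Proposition 5 shows that only one front $V$ of speed $\nu$ has $V(0,0)=\frac12$. Thus
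$$
v_{T,a_T}\to V\quad\text{locally uniformly}.\tag{12}
$$
Set $Z=Z_V$. Since $V$ is bounded below on each set $\{S\le z\}$, Lemma 6 implies
$$
\min_{u\in\mathcal N_t}S(-t,X_u(t))\to\infty\quad\text{a.s.}\tag{13}
$$
Parts (b) and (c), with this $Z$, now follow from Propositions 5 and 7 and Lemma 6.

**Part (a).** By (11) and (12), for every $t$,
$$
\mathbb E_x[e^{-a_TW_T}\mid\mathcal F_t]\to\mathbb E_x[e^{-Z}\mid\mathcal F_t].
$$
Hence $e^{-a_TW_T}\to e^{-Z}$ weakly in $L^\varrho(\mathbb P_x)$. By (10), (12) and (9),
$$
\mathbb E_xe^{-\varrho a_TW_T}=1-v_{T,a_T}(0,x-k_0)\to1-V(0,x-k_0)=\mathbb E_xe^{-\varrho Z}.
$$
So the norms converge as well. Since $L^\varrho$ is uniformly convex, the convergence is strong. Therefore $a_TW_T\to Z$ in probability.

We next prove that for each $p\in(0,1)$ and all $T\ge0$, $\theta>0$, $x\in\mathbb R^d$,
$$
c\min\{1,\theta\phi(x)/a_T\}\le\Psi(T,\theta,x)\le C_p\big(\theta\phi(x)/a_T\big)^p.\tag{14}
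$$
By (10) we may assume $x\in\square$. The quantity $\Psi(T,a_T,x)$ is bounded below for large $T$ by (12). For $T\le T_0$ it is at least $\Psi(T_0,a_0,x)$. Concavity in $\theta$ now gives the lower bound.

By Lemma 4(ii) and (10), there are $\delta,T_0>0$ such that
$$
T\ge T_0,\quad\Psi(T,\theta,x)\le\delta\quad\Longrightarrow\quad\Psi(T,\theta/\varrho,x)\le\varrho^{-p}\Psi(T,\theta,x).
$$
Choose $j$ with $V(0,\cdot+jk_0)<\delta$ on $\square$. After increasing $T_0$, (12) gives $\Psi(T,a_T\varrho^{-j},x)\le\delta$ for $T\ge T_0$. Iteration and monotonicity in $\theta$ prove the upper bound for $T\ge T_0$. For $T\le T_0$, use $\Psi\le\min\{1,\theta\phi\}$ and $a_T\le a_{T_0}$.

Finally, (14) gives $\mathbb P_x(a_TW_T>y)\le2\Psi(T,a_T/y,x)\le C_{p,x}\,y^{-p}$ for every $p<1$. This yields convergence in $L^p$ for every $p<1$.

**Part (d).** The nonexistence of slower fronts follows from Lemma 4(i).

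Let $\lambda>\lambda^*$, and suppose $a'_tW_t\to Z'\in(0,\infty)$ in probability under every $\mathbb P_x$. We first show that $a'_{t+s}/a'_t\to1$ for each $s>0$. The ratio $R_t=W_{t+s}/W_t$ has mean $1$. Given $\mathcal F_t$, it is a convex combination of variables distributed as $W_s/\phi(y)$ under $\mathbb P_y$, for various $y$. By concavity,
$$
\theta^{-1}\mathbb E_0[1-e^{-\theta R_t}]\ge\inf_y\theta^{-1}\Psi(s,\theta/\phi(y),y).
$$
The right side tends to $1$ as $\theta\downarrow0$, by periodicity and Dini's theorem. Also $R_ta'_{t+s}/a'_t\to1$ in probability. So every limit point of $a'_t/a'_{t+s}$ is at least $1$ by the display, and at most $1$ by Fatou's lemma.

It follows that $v_{T,a'_T}$ converges to $v'(t,x)=1-\mathbb E_x\exp(-e^{\gamma(\lambda)t}Z')$. By (10) and $0<Z'<\infty$, this is a front of speed $\nu=\gamma(\lambda)/\lambda$. Passing to the limit in (11) with $\theta=e^{\gamma(\lambda)s}a'_T$ gives $Z_{v'(\cdot+s,\cdot)}=e^{\gamma(\lambda)s}Z'$.

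But $\nu=\gamma(\lambda_0)/\lambda_0$ for some $\lambda_0<\lambda^*$. Propositions 5 and 7, applied with $\lambda_0$, give $Z_{v'(\cdot+s,\cdot)}=e^{\gamma(\lambda_0)s}Z'$. Since $\gamma(\lambda_0)=\nu\lambda_0<\gamma(\lambda)$, this is a contradiction. ∎

## 5. Growth of the norming constants

### 5.1 Reduction to a linear problem

Let $v=v_{T,\theta}$ and $\omega(y)=(1-e^{-y})/y$. We have $v/H\le\theta$, so optional stopping in (7) gives, for $z<S_0$,
$$
0\le\frac{\Psi(T,\theta,x)}{\phi(x)}-\theta\,Q_x\Big[\omega\big(\theta H(-T,Y_T)\big)e^{-\int_0^TA(Y_s,v(-s,Y_s))ds};\ \tau_z>T\Big]\le C_1e^z.\tag{15}
$$
Fix $b\ge1$ with $C_1e^{-b}\le\frac14$. Under $Q_0$ we have $S_0=0$.

Call a bounded continuous function $f(x,z)\ge0$ *admissible* if:

- it is periodic in $x$, with average $\bar K(z)$;
- it tends to $0$ uniformly in $x$ as $z\to\infty$;
- $f(x,z)\le f(x,z-y)\le e^yf(x,z)$ for $y\ge0$.

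The function $K$ is admissible, by concavity of $A$. Define
$$
E_T(f,z)=Q_0\Big[e^{-\int_0^Tf(Y_s,z+S_s)ds};\ \tau_{-b}>T\Big].
$$

**Proposition 8.** Let $f$ be admissible and $\varepsilon\in(0,1)$. For every sufficiently large $z$ there are $c,C>0$ such that
$$
c\,a_T^{-1-\varepsilon}\le E_T(f,z)\le C\,a_T^{-1+\varepsilon}\qquad(T\ge0).
$$

*Proof. Step 1: the case $f=K$.* Take $\theta=a_T$. Since $a_T\ge a_{T-s}$, (14) gives $v(-s,y)\ge c\min\{1,H(-s,y)\}$. So for large $z$, we have $v(-s,Y_s)\ge e^{-z-S_s}$ before $\tau_{-b}$. Then (15), with $x=0$ and barrier $-b$, yields
$$
\tfrac14\le a_TE_T(K,z).\tag{16}
$$
Next, given $z\ge b$, fix $\theta>0$ so small that $\theta H\le e^{-z-S}$. Then $v_{T,\theta}\le e^{-z-S}$, and the factor $\omega$ in (15) is at least $\frac12$ on $\{\tau_{-b}>T\}$. By (15) and (14),
$$
\tfrac\theta2E_T(K,z)\le\Psi(T,\theta,0)\le Ca_T^{-1+\varepsilon}.
$$

*Step 2: averaging.* Let $f,g$ be admissible. We show that there is $D>0$ such that, for all large $z$ and all $T$,
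$$
E_T(f,z)\le2E_T(g,z+2D)^{1-\varepsilon}.\tag{17}
$$
Applying this to the pairs $(f,K)$ and $(K,f)$, with a smaller $\varepsilon$, completes the proof.

Choose $R\ge1$ so that the relative error in (5) at time $R$ is at most $\varepsilon/8$. Put $\zeta=S_R-S_0$. By (4), we can choose $D$ such that
$$
Q_x[\varphi(Y_R)e^{|\zeta|};\,|\zeta|>D]\le\varepsilon\bar\varphi/8
$$
for all $x$ and all periodic $\varphi\ge0$. Let $\delta=\varepsilon^2/(4R)$, and take $z$ so large that $f,g\le\delta$ on $\mathbb R^d\times[z-b,\infty)$. Splitting according to whether $|\zeta|\le D$, we find for $y\ge z-b$ that
$$
\begin{aligned}
Q_x[g(Y_R,y+2D+\zeta)]&\le(1+\varepsilon/4)\bar K(y+D),\\
Q_x[f(Y_R,y+\zeta)\wedge\delta]&\ge(1-\varepsilon/4)\bar K(y+D).
\end{aligned}\tag{18}
$$
Set
$$
F_s=f(Y_s,z+S_s)\wedge\delta,\qquad G_s=g(Y_s,z+2D+S_s)\wedge\delta,\qquad U_s=\frac R\varepsilon\big((1-\varepsilon)G_s-F_s\big).
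$$
Since $|U_s|\le\varepsilon/4$,
$$
e^{U_s}\le1+U_s+U_s^2\le1+\frac R\varepsilon\Big(\big(1-\tfrac{3\varepsilon}4\big)G_s-\big(1-\tfrac\varepsilon4\big)F_s\Big).
$$
Also $(1-\frac{3\varepsilon}4)(1+\frac\varepsilon4)\le(1-\frac\varepsilon4)^2$. So by (18), on $\{\tau_{-b}>s\}$ the conditional expectation of $e^{U_{s+R}}$ given the path up to time $s$ is at most $1$. Iterating, for each $r\in[0,R)$,
$$
Q_0\Big[\exp\Big(\sum_{i\ge0:\ r+iR\le T}U_{r+iR}\Big);\ \tau_{-b}>T\Big]\le e^{\varepsilon/4}\le2.
$$
Average over $r$ and apply Jensen's inequality:
$$
Q_0\Big[\exp\Big(\frac1\varepsilon\int_0^T\big((1-\varepsilon)G_s-F_s\big)ds\Big);\ \tau_{-b}>T\Big]\le2.
$$
On $\{\tau_{-b}>T\}$ the truncations at $\delta$ have no effect. Write
$$
e^{-\int F}=e^{-(1-\varepsilon)\int G}\,e^{\int((1-\varepsilon)G-F)}
$$
and apply Hölder's inequality with exponents $1/(1-\varepsilon)$ and $1/\varepsilon$. This gives (17). ∎

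We also need to relate $\bar K$ to moments. For $z\ge0$, we have $\bar K(z)=\sum\bar r_nK_n(z)$ with $K_n(z)=\sum_{j=1}^n(1-(1-e^{-z})^j)$. The bounds $n-e^z\le K_n(z)\le n\min\{1,ne^{-z}\}$ give
$$
\big|K_n(z)-n\mathbf 1_{\{z<\log n\}}\big|\le ne^{-|z-\log n|}.\tag{19}
$$
Consequently,
$$
I(y):=\int_0^y\bar K(z)\,dz=\sum_nn\bar r_n\min\{y,\log n\}+O(1),\tag{20}
$$
$$
\int_0^\infty z\bar K(z)\,dz<\infty\iff\sum_n\bar r_n\,n\log^2n<\infty.\tag{21}
$$

### 5.2 Proof of Theorem 2(a)

Use the admissible function $f(x,z)=\bar K(z)$. For $0<\varepsilon<\mu$, let $N^\pm=\sup_{s\ge0}(\pm N_s-\varepsilon s)$. The exponential martingale inequality gives $Q_0(N^\pm\ge y)\le e^{-cy}$.

Since $S_s\le N^++(\mu+\varepsilon)s$,
$$
\int_0^T\bar K(z+S_s)\,ds\ge\frac{I(\mu T)-I(z+N^+)}{\mu+\varepsilon}.
$$
As $I(y)=o(y)$, the variable $I(z+N^+)$ has all exponential moments.

On the event $\{N^-<b\}$, which has positive probability, $S_s>-b+(\mu-\varepsilon)s$ for all $s$. For $z\ge b$, these two observations give
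$$
c\,e^{-I(\mu T)/(\mu-\varepsilon)}\le E_T(\bar K,z)\le C\,e^{-I(\mu T)/(\mu+\varepsilon)}.
$$
By Proposition 8, $a_T$ is bounded if $I(\infty)<\infty$, and $\log a_T\sim I(\mu T)/\mu$ otherwise. Formula (20) puts this in the stated form.

If $a_T\to\infty$, then $W_\infty=0$ by Theorem 1(a). If $a_T$ is bounded, then $Z=a_\infty W_\infty$ has finite mean, and
$$
\mathbb E_xZ=\lim_{t\to-\infty}e^{-\gamma t}V(t,x)=\ell(\infty)\phi(x).
$$
So $\ell(\infty)<\infty$, and Theorem 1(c) with (13) gives $Z=\ell(\infty)W_\infty$. Thus $\mathbb E_xW_\infty=\phi(x)$, which proves convergence in $L^1$. ∎

### 5.3 Proof of Theorem 2(c)

For $y\ge1$ and $z\ge0$, put
$$
P_T(y,z)=\mathbf E\Big[e^{-\int_0^T\bar K(z+y+\sigma B_s)ds};\ y+\sigma B>0\text{ on }[0,T]\Big].
$$
This is nondecreasing in $y$ and $z$, and nonincreasing in $T$. We record three facts.

First,
$$
P_T\le P_T(y,z)\le P_T(y+z,0)\le C_{y,z}P_T.\tag{22}
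$$
The last inequality follows from the strong Markov property at the time $1+\sigma B$ first reaches $y+z$.

Second, for $\rho\ge1$, Brownian scaling, monotonicity of $\bar K$ and Jensen's inequality give $P_{\rho T}(\sqrt\rho,0)\ge P_T^\rho$. Hence $P_{\rho T}\ge c_\rho P_T^\rho$.

Third, (22) gives $c_zT^{-1/2}e^{-\bar K(z)T}\le P_T\le CT^{-1/2}$ for all $z\ge0$ and $T\ge1$. So $-\log P_T$ tends to infinity and is $o(T)$.

Now use the admissible function $f(x,z)=\sigma^{-2}\lambda^2|\nabla h(x)|^2\bar K(z)$. Since $\mu=0$, the time change of Section 2 gives
$$
\int_0^Tf(Y_s,z+S_s)\,ds=\int_0^{\langle N\rangle_T/\sigma^2}\bar K(z+\sigma B_s)\,ds.
$$
The event $\{\tau_{-b}>T\}$ says that $b+\sigma B>0$ on the same Brownian time interval. By (6) and (22), for $z\ge b$,
$$
cP_{(1+\varepsilon)T}-Ce^{-cT}\le E_T(f,z)\le CP_{(1-\varepsilon)T}+Ce^{-cT}.
$$
The second and third facts imply $\log E_T(f,z)\sim\log P_T$. Proposition 8 completes the proof. ∎

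### 5.4 Proof of Theorem 2(d)

Let $\Theta(z)=\sum_{n>e^z}n\bar r_n$. By (19),
$$
(1-e^{-y})\Theta(z+y)\le\bar K(z)\le\Theta(z-y)+\bar qe^{-y}\qquad(y\ge0).
$$
Taking $y=\sqrt z$ shows that $\bar K(z)\sim K_0z^{-\beta}$. It remains to estimate $P_T$.

*The case $\beta=2$.* For $0<K'<K_0<K''$ there is $z_0$ such that, for all $z>0$,
$$
\bar K(z)\ge K'(z+z_0)^{-2},\qquad\bar K(z+z_0)\le K''z^{-2}.
$$
By (22), it suffices to treat an exact potential $\tilde Kz^{-2}$ with a fixed starting point $y$. Let $\alpha>1$ solve $\sigma^2\alpha(\alpha-1)=2\tilde K$. The Doob transform by $z^\alpha$ expresses the corresponding expectation as $y^\alpha\mathbf E[\mathsf R_T^{-\alpha}]$, where $\mathsf R_0=y$ and $\mathsf R/\sigma$ is a Bessel process of dimension $2\alpha+1$. This is of order $T^{-\alpha/2}$. Now let $K',K''\to K_0$.

*The case $\beta<2$.* Clearly $J>0$, and the test function $s^{2/(2+\beta)}$ shows that $J<\infty$. Put
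$$
y_T=T^{2/(2+\beta)},\qquad\Lambda=T^{(2-\beta)/(2+\beta)}=y_T^2/T=Ty_T^{-\beta}=y_T^{1-\beta/2}.
$$
By Schilder's theorem, the paths $\sigma B_{T\cdot}/y_T$ satisfy a large deviation principle with speed $\Lambda$ and rate $\int_0^1\dot f^2/2\sigma^2$.

For large $T$ and all real $u$, we have $\bar K(1+y_Tu)\ge(1-\varepsilon)K_0y_T^{-\beta}(|u|+\varepsilon)^{-\beta}$. Apply Varadhan's lemma and let $\varepsilon\downarrow0$. The resulting infima increase to $J$, because the rate function has compact level sets. Hence $\limsup\Lambda^{-1}\log P_T\le-J$.

For the lower bound, consider $2^j+\sigma B$ killed at the constant rate $C2^{-j\beta}$. It reaches $2^{j+1}$ alive, before hitting $2^{j-1}$, with probability $\sinh u/\sinh3u\ge\frac13e^{-2u}$, where $u$ is a constant multiple of $2^{j(1-\beta/2)}$. Multiplying over $2^j<\varepsilon y_T$ gives, with $C$ independent of $\varepsilon$,
$$
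P_T\ge\exp(-C\varepsilon^{1-\beta/2}\Lambda)\,P_T(\varepsilon y_T,0).
$$
Let $f\ge0$ be a test function for $J$. Restrict the last expectation to $\|\sigma B_{T\cdot}/y_T-f\|_\infty<\varepsilon/2$. On this event the path stays positive, and for large $T$ the integral of the potential is at most $(1+\varepsilon)\Lambda K_0\int_0^1f^{-\beta}$. Apply Schilder's lower bound, let $\varepsilon\downarrow0$, and optimize over $f$. This gives $\liminf\Lambda^{-1}\log P_T\ge-J$. ∎

## 6. Proof of Theorem 2(b)

Here $\lambda=\lambda^*$, so $S_s$ is a martingale. Let $w=V/H$.

**Step 1: the derivative martingale.** Stop the submartingale $w(t-s,Y_s)$ when $S_s$ leaves a bounded interval. Since the exit probabilities are affine in $S_0$, the function $\ell$ is convex. It is positive, and it tends to $0$ at $-\infty$ by (7). Therefore
$$
\kappa=\lim_{z\to\infty}\ell(z)/z\in(0,\infty]
$$
exists. We have $\lambda^*\partial W_t=\sum_u(SH)(-t,X_u(t))$. So Theorem 1(c) and (13) give
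$$
\lambda^*\partial W_t\to Z/\kappa\quad\text{a.s.}\tag{23}
$$

**Step 2: if $\kappa<\infty$, then $\int_0^\infty z\bar K(z)\,dz<\infty$.** In this case $w\le C(1+|S|)$. By (7), localization and Doob's inequality,
$$
Q_0\int_0^t\big(A(\cdot,V)w\big)(-s,Y_s)\,ds\le C(1+\sqrt t).
$$
On $\{S\ge0\}$, (8) gives $w\ge c(1+S)$ and $V\ge ce^{-S}$. By concavity, $A(x,V)w\ge cS\,K(x,S)$ there.

Condition on the path up to time $s-1$, and use the lower bound in (4) on the cube $Y_{s-1}+\square$. For a large constant $z_1$ and $\varphi(z)=z\bar K(z)\mathbf 1_{\{z\ge z_1\}}$, we obtain $Q_0\int_0^t\varphi(S_s)\,ds\le C(1+\sqrt t)$. Since $d\langle S\rangle_s\le C\,ds$, the occupation and Tanaka formulas give
$$
\int\varphi(z)\big(Q_0|S_t-z|-|z|\big)\,dz\le C(1+\sqrt t).
$$
For large $t$, we have $Q_0S_t^2\ge ct$ and $Q_0S_t^4\le Ct^2$, hence $Q_0|S_t|\ge c\sqrt t$. Dividing by $\sqrt t$ and applying Fatou's lemma gives $\int\varphi<\infty$.

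**Step 3: barrier estimates.** Put $c_\sigma=\sqrt{2/(\pi\sigma^2)}$. The time change, (6) and the reflection principle give
$$
Q_x(\tau_z>T)\le C(1+S_0-z)/\sqrt T\qquad(z<S_0),\tag{24}
$$
and, for fixed $x$ with $S_0>0$,
$$
\sqrt T\,Q_x(\tau_0>T)\to c_\sigma S_0.\tag{25}
$$
For the event $\Omega_{T,\delta}=\{\tau_0>T,\ \min_{[T/2,T]}S\ge\delta\sqrt T\}$, we also have
$$
\lim_{\delta\downarrow0}\liminf_{T\to\infty}\sqrt T\,Q_x(\Omega_{T,\delta})=c_\sigma S_0.\tag{26}
$$
Indeed, outside an event of exponentially small probability, $\Omega_{T,\delta}$ occurs whenever $S_0+\sigma B$ is positive on $[0,(1+\varepsilon)T]$ and exceeds $\delta\sqrt T$ on $[T/4,(1+\varepsilon)T]$. Conditioned on positivity, the rescaled path converges to the Brownian meander [DIM], which is positive on $(0,1]$. This proves (26).

By (16) and (24), $a_T\ge c\sqrt{1+T}$.

**Step 4: an upper bound.** Take any sequence $T\to\infty$ along which $\sqrt T/a_T\to\theta\in[0,\infty)$. For integers $j\ge1$, choose $x_j$ with $S(0,x_j)=j$. By Theorem 1(a), along this sequence,
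$$
m_j:=\lim_T\frac{\Psi(T,\sqrt T,x_j)}{\phi(x_j)}=\frac{1-\mathbb E_{x_j}e^{-\theta Z}}{\phi(x_j)}.
$$
If $\theta=0$, then $m_j=0$. If $\theta>0$, then $m_j/j\to\theta\kappa$ by Theorem 1(b),(c). Formulas (15) and (25) give
$$
m_j\le C+c_\sigma j.\tag{27}
$$
Suppose $\int_0^\infty z\bar K(z)\,dz=\infty$. Then $\kappa=\infty$ by Step 2, so (27) forces $\theta=0$. Together with (21) and (23), this proves the divergent case.

**Step 5: a matching lower bound.** Suppose $\int_0^\infty z\bar K(z)\,dz<\infty$. We use (15) with $v=v_{T,\sqrt T}$, $x=x_j$ and barrier $0$, and restrict the expectation to $\Omega_{T,\delta}$. On this event the factor $\omega$ tends to $1$ uniformly. Write $A_s=A(Y_s,v(-s,Y_s))$ and use $e^{-\int A_s\,ds}\ge1-\int A_s\,ds$.

For $s\in[T/2,T]$ and large $T$, we have $v\le\sqrt TH\le e^{-\delta\sqrt T/2}$ along the path on $\Omega_{T,\delta}$. By (5) and the Markov property at time $T/4$,
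$$
Q_{x_j}\Big[\int_{T/2}^TA_s\,ds;\ \Omega_{T,\delta}\Big]\le CT\bar K(\delta\sqrt T/2)\,Q_{x_j}(\tau_0>T/4)=o(T^{-1/2}).
$$
Here we used $z^2\bar K(z)\to0$, which follows from monotonicity and integrability.

For $s\le T/2$, (14) with $p=\frac12$ and the bound $a_{T-s}\ge c\sqrt T$ give $v(-s,Y_s)\le Ce^{-S_s/2}$. Hence $A_s\le CK(Y_s,S_s/2)$. By (24) and the Markov property at time $s$,
$$
\sqrt T\,Q_{x_j}\Big[\int_0^{T/2}A_s\,ds;\ \tau_0>T\Big]\le C\,Q_{x_j}\int_0^{\tau_0}(1+S_s)K(Y_s,S_s/2)\,ds=:\eta_j.
$$

We claim that $\eta_j=o(j)$. Times $s\le1$ contribute $o(j)$, because $K\to0$ uniformly and $\sup_{s\le1}|S_s-j|$ is bounded in $L^2$. For $s\ge1$, condition at time $s-1$ and use (4). This bounds the remaining contribution by
$$
C\,Q_{x_j}\int_0^{\tau_0}(1+S_s)\bar K(S_s/2)\,ds.
$$
Observed at its successive unit displacements, $S$ is a simple symmetric random walk. By (4), the conditional mean duration of each step is bounded. The walk visits $i$ on average $2\min(i,j)$ times before hitting $0$. So the last expression is at most
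$$
C\sum_{i\ge1}\min(i,j)\,i\,\bar K(i/2),
$$
which is $o(j)$ by dominated convergence. This proves the claim.

Letting $T\to\infty$ and then $\delta\downarrow0$, (26) gives $m_j\ge c_\sigma j-\eta_j$. Together with (27), this shows $m_j/j\to c_\sigma$. Hence $\theta>0$, $\kappa<\infty$ and $\theta=c_\sigma/\kappa$.

The sequence was arbitrary, so $\sqrt T/a_T\to c_\sigma/\kappa$. By Theorem 1(a) and (23),
$$
\sqrt T\,W_T\to\frac{c_\sigma}\kappa Z=c_\sigma\lambda^*\partial W_\infty=\sqrt{\frac2{\pi\gamma''(\lambda^*)}}\;\partial W_\infty
$$
in probability. ∎
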